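\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\tP}{\tilde{\mathcal P}}
\newcommand{\norm}[1]{\big\Vert#1\big\Vert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[A short proof of global hypoelliptic estimates]
{A short proof of the global hypoelliptic estimates for a linear model
of the non-cutoff Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
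We give a short proof of W.-X. Li's weighted hypoelliptic estimate, in all Sobolev
spaces $H^m$, for a linear model of the Boltzmann equation without angular cutoff.
Freezing the coefficients along their level sets reduces the estimate to the constant
coefficient case, where it follows from one integration by parts. The proof is
self-contained, uses no symbolic calculus, and gives somewhat stronger weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

The starting point of this paper is the work of W.-X. Li \cite{Li} on the global
hypoellipticity of the operator
\begin{equation}\label{P}
  \mathcal P=\partial_t+v\cdot\partial_x+a(v)(-\tilde\triangle_v)^s+b(v),\qquad 0<s<1,
\end{equation}
on $\R_t\times\R^n_x\times\R^n_v$. Write $\jb v=(1+\abs v^2)^{1/2}$. The coefficients are
smooth and real, and for some $\gamma\in\R$ and $C\geq1$ they satisfy
\begin{equation}\label{A1}
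  C^{-1}\jb v^{\gamma}\leq a(v)\leq C\jb v^{2s+\gamma},\qquad
  C^{-1}\jb v^{2s+\gamma}\leq b(v)\leq C\jb v^{2s+\gamma},
\end{equation}
together with
\begin{equation}\label{A2}
  \abs{\partial^\alpha a(v)}+\abs{\partial^\alpha b(v)}
  \leq C_\alpha\jb v^{2s+\gamma-\abs\alpha}\qquad\text{for every multi-index }\alpha.
\end{equation}
The diffusion is the Fourier multiplier $(-\tilde\triangle_v)^s=q(D_v)$, where
$D=-i\partial$,
\[
  q(\eta)=\abs\eta^{2s}\omega(\eta)+\abs\eta^2(1-\omega(\eta)),
\]
and $\omega\in C^\infty(\R^n;[0,1])$ vanishes for $\abs\eta\leq1$ and equals $1$ for
$\abs\eta\geq2$.

The operator \eqref{P} models the non-cutoff Boltzmann equation near a Maxwellian. Up to
constants and an $L^2$ term, the quadratic form of the linearized collision operator lies
between $\Vert\jb v^{\gamma/2}g\Vert_{H^s}^2+\Vert\jb v^{s+\gamma/2}g\Vert_{L^2}^2$ and
$\Vert\jb v^{s+\gamma/2}g\Vert_{H^s}^2$; see the introduction of \cite{Li}. This is why
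\eqref{A1} only places $a$ between two different powers of $\jb v$. In particular $a$ may
degenerate or be unbounded at infinity.

When the diffusion coefficient is bounded above and below, such models were studied by
Morimoto and Xu \cite{MX} and by Chen, Li and Xu \cite{CLX}. Lerner, Morimoto and
Pravda-Starov \cite{LMP} obtained the optimal exponents, and Alexandre \cite{Al} gave an
elementary proof based on the transfer of regularity of Bouchut \cite{Bo}. For maximal
regularity in this setting we refer to Chen and Zhang \cite{CZ}, Niebel and Zacher
\cite{NZ1,NZ2} and Niebel \cite{Ni}. These results do not cover
\eqref{A1}--\eqref{A2}. That case was treated in \cite{Li} (see also \cite{Li14}) by the
microlocal multiplier method of H\'erau and Pravda-Starov \cite{HP}. Pseudo-differential
multipliers are also the tool behind the weighted estimates for the Boltzmann operator
itself, in Alexandre, H\'erau and Li \cite{AHL} and recently in \cite{LLX}.

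Our purpose is to give an elementary proof of the main theorem of \cite{Li}, which reads as
follows.

\begin{theorem}\label{main}
Assume \eqref{A1} and \eqref{A2}. For each $m\in\R$ there is a constant $C_m$ such that
every $f\in\Sch(\R^{2n+1})$ satisfies
\begin{multline*}
  \norm{\jb v^{\frac{\gamma-2s}{1+2s}}\abs{D_t}^{\frac{2s}{1+2s}}f}_{H^m}
  +\norm{\jb v^{\frac{\gamma}{1+2s}}\abs{D_x}^{\frac{2s}{1+2s}}f}_{H^m}
  +\norm{\jb v^{\gamma}\jb{D_v}^{2s}f}_{H^m}
  +\norm{\jb v^{2s+\gamma}f}_{H^m}\\
  \leq C_m\Big(\norm{\mathcal Pf}_{H^m}+\norm f_{H^m}\Big),
\end{multline*}
where $H^m=H^m(\R^{2n+1}_{t,x,v})$.
\end{theorem}

\begin{remark}\label{strong}
The proof shows that the first three weights can be replaced by
$\jb v^{-\frac{2s}{1+2s}}a^{\frac1{1+2s}}$, $a^{\frac1{1+2s}}$ and $a$, respectively. This
is stronger whenever $a(v)\jb v^{-\gamma}$ is unbounded.
\end{remark}

We close this section with some comments on the method. In \cite{Li} the four terms are
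estimated one after another, starting from a coercivity estimate and using the Weyl
calculus with two parameter-dependent cutoffs in phase space. Here the terms in $D_x$ and
$D_v$ and the weight $\jb v^{2s+\gamma}$ are obtained together from the constant
coefficient case, and the only operators to be commuted are functions of $v$ and functions
of $D_v$. The point is the choice of the partition of unity. Cutoffs to small balls of
fixed radius leave an error of the size of $\Vert af\Vert_{L^2}$, which cannot be absorbed
when $a$ is as large as $b$. We cut off the \emph{values} of $(\log a,\log b)$ instead. The
coefficients are then almost constant on each piece, while the derivatives of the cutoffs
are $O(\jb v^{s-1})$, so the error is of lower order.

The separate ingredients have well-known origins, although we prove all of them. Freezing
coefficients is classical, and is used for kinetic equations with bounded coefficients in
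\cite{NZ2,Ni}. Lemma \ref{coef} is a form of Glaeser's inequality \cite{Gl}. Lemma
\ref{comm} is a standard kind of commutator bound, which we prove by the wave packet
argument of time-frequency analysis; see Gr\"ochenig \cite{Gr}. The constant coefficient
estimate is essentially that of \cite{Al}. To prove it we multiply Alexandre's multiplier
by a bounded monotone factor, a ``ghost weight'' as in \cite{Ali,BVW}, which removes the
need for Bouchut's theorem. Finally, we follow \cite{Li} in treating the frequencies of
$(t,x)$ as parameters, in reaching $H^m$ by conjugation, and in recovering the time
regularity from Young's inequality.

\section{Notations and estimates on commutators with Fourier multipliers}

\subsection{Notations and some basic facts on weights}

Let $(\tau,\xi,\eta)$ be the variables dual to $(t,x,v)$. The Fourier transform in $(t,x)$
turns $\mathcal P$ into the family of operators
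\[
  \tP=i(\tau+v\cdot\xi)+a(v)q(D)+b(v),\qquad D=D_v,
\]
acting on $\Sch=\Sch(\R^n_v)$. We denote by $\Vert\cdot\Vert$ and $(\cdot,\cdot)$ the norm
and inner product of $L^2(\R^n)$, and by $\hat f$ the unitary Fourier transform of $f$ in
$v$. The constants implicit in $\lesssim$ and $\approx$ never depend on $\tau$, $\xi$, the
test function, or the parameter $\eps$ below. We set
\[
  \sigma=\frac{2s}{1+2s},\qquad\text{so that}\qquad 1-\sigma=\frac1{1+2s}.
\]
Of the smooth symbol $q$ we use only that
\begin{equation}\label{q}
  q\geq0,\qquad 1+q\approx\jb\eta^{2s},\qquad
  \abs{\partial^\alpha q}\leq C_\alpha\jb\eta^{2s-1}\quad(\alpha\neq0).
\end{equation}

By a \emph{weight} we mean a smooth function $w>0$ on $\R^n$ such that, for some $N\geq0$,
\begin{equation}\label{weight}
  w(z+y)\leq C_0\jb y^Nw(z),\qquad \abs{\partial^\alpha w}\leq C_\alpha w\quad(\alpha\neq0).
\end{equation}
The function $\jb\cdot$ is a weight, and so are products and real powers of weights. If $w$
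is a weight, then multiplication by $w$ and the operator $w(D)$ are automorphisms of $\Sch$.

For $0<\eps\leq1$, we call a weight \emph{$\eps$-flat} if the second condition in
\eqref{weight} holds with $\eps C_\alpha$ in place of $C_\alpha$. Every weight is $1$-flat.
The weights
\begin{equation}\label{flat}
  q(\eta)+\eps^{-2}\qquad\text{and}\qquad
  (\kappa^2+\abs\eta^2)^{m/2}\quad(\kappa\geq\eps^{-1})
\end{equation}
are $\eps$-flat, with $N$ and $C_\alpha$ independent of $\eps$ and $\kappa$. For the first
one this follows from \eqref{q}, since
$q+\eps^{-2}\approx\jb\eta^{2s}+\eps^{-2}\geq\eps^{-1}\jb\eta^s$ and $2s-1<s$. For the
second one, write it as $\kappa^m\jb{\eta/\kappa}^m$.

\begin{lemma}\label{coef}
The coefficients $a$ and $b$ are weights, and
\begin{equation}\label{log}
  \abs{\partial^\alpha\log a}+\abs{\partial^\alpha\log b}\leq C_\alpha\jb v^{s-1}
  \qquad(\alpha\neq0).
\end{equation}
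\end{lemma}

\begin{proof}
It suffices to consider $a$, because $b$ satisfies all the assumptions made on $a$. Put
$\ell=2s+\gamma-2$. By \eqref{A2} and Taylor's formula,
\begin{equation}\label{taylor}
  \abs{a(v+y)-a(v)-y\cdot\nabla a(v)}\lesssim\abs y^2\sup_{0\leq r\leq1}\jb{v+ry}^{\ell}.
\end{equation}
If $\abs y=\frac12\jb v^{1-s}$, the right side is $\lesssim\jb v^\gamma\lesssim a(v)$. As
$a(v+y)>0$, we get $-y\cdot\nabla a(v)\lesssim a(v)$ for all such $y$, that is,
$\abs{\nabla a}\lesssim\jb v^{s-1}a$. For $\abs\alpha\geq2$ we have directly
$\abs{\partial^\alpha a}\lesssim\jb v^{\ell}\lesssim\jb v^{s-1}a$. This gives the second
condition in \eqref{weight} and, by the chain rule, \eqref{log}. For arbitrary $y$ the
right side of \eqref{taylor} is
$\lesssim\jb y^{2+\abs\ell}\jb v^\ell\lesssim\jb y^{2+\abs\ell}a(v)$, which gives the first
condition in \eqref{weight}.
\end{proof}

\subsection{Estimates of the commutators with Fourier multipliers}

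The next lemma serves both for the localization and for the passage from $L^2$ to $H^m$.
We allow $\ell^2$-valued functions in order to treat a whole partition of unity at once.
Operators and pairings then act componentwise, and $\abs\cdot$ is the norm of $\ell^2$.

\begin{lemma}\label{comm}
Let $w$ be a weight and $p$ an $\eps$-flat weight. Let $c$ be a smooth function, scalar or
$\ell^2$-valued, with $\abs{\partial^\alpha c}\leq C_\alpha w$ for all $\alpha\neq0$. Then
\[
  \norm{[p(D),c]f}\lesssim\eps\norm{w\,p(D)f},\qquad f\in\Sch.
\]
The implicit constant depends only on $n$ and on the constants $N$, $C_\alpha$ in the
hypotheses.
\end{lemma}

\begin{proof}
We have to show that $T=[p(D),c]\,p(D)^{-1}w^{-1}$ satisfies
$\Vert Tg\Vert\lesssim\eps\Vert g\Vert$ for $g\in\Sch$. For $X=(z,\zeta)\in\R^{2n}$ let
$U_Xg(v)=e^{i\zeta\cdot v}g(v-z)$. Fix $\phi\in\Sch$ with $\Vert\phi\Vert=(2\pi)^{-n/2}$,
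and put
\[
  Vg(X)=(g,U_X\phi)=\int e^{-i\zeta\cdot v}g(v)\overline{\phi(v-z)}\,dv .
\]
Integration by parts shows that $Vg$ decays rapidly, uniformly for $g$ in a bounded subset
of $\Sch$. Plancherel's theorem and Fourier inversion give
\begin{equation}\label{packets}
  \Vert Vg\Vert_{L^2(\R^{2n})}=\Vert g\Vert,\qquad g=\int Vg(X)\,U_X\phi\,dX,
\end{equation}
where the integral converges in $\Sch$.

Conjugation by $U_X$ replaces $v$ by $z+v$ and $D$ by $\zeta+D$. Since constants do not
contribute to a commutator, we have $U_X^{-1}TU_X=\eps\,[p_1(D),c_1]\,p_2(D)\,c_2$ with
\[
  p_1=\frac{p(\zeta+\cdot)-p(\zeta)}{\eps\,p(\zeta)},\quad
  c_1=\frac{c(z+\cdot)-c(z)}{w(z)},\quad
  p_2=\frac{p(\zeta)}{p(\zeta+\cdot)},\quad
  c_2=\frac{w(z)}{w(z+\cdot)}.
\]
By the hypotheses and the mean value theorem, these four functions and each of their
derivatives are $O(\jb\cdot^{N+1})$, uniformly in $X$ and $\eps$. Hence
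$TU_X\phi=\eps\,U_X\psi_X$, where $\psi_X$ stays in a bounded subset of the (scalar or
$\ell^2$-valued) Schwartz space. As $U_X^{-1}U_Y$ equals $U_{Y-X}$ up to a factor of
modulus one,
\[
  \abs{(TU_X\phi,U_Y\phi)}=\eps\,\abs{V\psi_X(Y-X)}\lesssim\eps\jb{Y-X}^{-2n-1}.
\]
The second formula in \eqref{packets} now gives
$\abs{V(Tg)}\lesssim\eps\,\jb\cdot^{-2n-1}*\abs{Vg}$. We conclude by Young's convolution
inequality and the first formula in \eqref{packets}.
\end{proof}

\begin{corollary}\label{swap}
For any two weights $w$ and $p$ we have $\Vert p(D)(wf)\Vert\approx\Vert w\,p(D)f\Vert$ on
$\Sch$, with constants depending only on $n$ and on those in \eqref{weight}.
\end{corollary}

\begin{proof}
Lemma \ref{comm} with $c=w$ and $\eps=1$ gives $\lesssim$. The converse follows by taking
Fourier transforms, which exchanges the roles of $w$ and $p$ up to a reflection.
\end{proof}

\section{Proof of the main results}

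The core of Theorem \ref{main} is the following $L^2$ estimate for the operator with
parameters. We prove it for constant coefficients in Subsection \ref{s1} and in general in
Subsection \ref{s2}. The theorem is deduced in Subsection \ref{s3}.

\begin{proposition}\label{prop}
Assume \eqref{A1} and \eqref{A2}. For all $(\tau,\xi)\in\R^{1+n}$ and $f\in\Sch$,
\[
  \cN(f):=\abs\xi^\sigma\norm{a^{1-\sigma}f}+\norm{a\,q(D)f}+\norm{bf}
  \lesssim\norm{\tP f}+\norm f .
\]
\end{proposition}

\subsection{The first part of the proof of Proposition \ref{prop}}\label{s1}

\begin{lemma}\label{const}
Let $A,B,C_1$ be positive numbers with $A\leq C_1B$, and let
$P_{A,B}=i(\tau+v\cdot\xi)+Aq(D)+B$. Then
\[
  A^{1-\sigma}\abs\xi^\sigma\norm f+A\norm{q(D)f}+B\norm f\lesssim\norm{P_{A,B}f},
  \qquad f\in\Sch,
\]
with a constant depending only on $C_1$, $s$ and $q$.
\end{lemma}

\begin{proof}
The third term is controlled because
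$\operatorname{Re}(P_{A,B}f,f)\geq B\Vert f\Vert^2$. For the other two we may assume
$\xi\neq0$, by continuity. Put
\[
  \lambda=A^{1-\sigma}\abs\xi^\sigma,\qquad \nu=\xi/\abs\xi,\qquad y=\lambda\eta/\abs\xi,
\]
so that $A\abs\eta^{2s}=\lambda\abs y^{2s}$ and
$\xi\cdot\nabla_\eta=\lambda\,\nu\cdot\nabla_y$. By \eqref{q} there is $\theta>0$,
depending only on $C_1$ and $q$, such that $Aq+B\geq2\theta\lambda\abs y^{2s}$. Choose
$K=K(\theta,s)>0$ with
\[
  2\theta\abs y^{2s}-1+K\jb y^{-2}\geq\theta\jb y^{2s}\qquad\text{for all }y\in\R^n.
\]
This is possible because outside a ball the inequality already holds with $K=0$. The
multiplier
\[
  M(\eta)=\lambda\jb y^{2s}\exp\big(2K\arctan(\nu\cdot y)\big)
  \approx\lambda+A\abs\eta^{2s}
\]
satisfies
\[
  \tfrac12\,\xi\cdot\nabla_\eta\log M
  =\lambda\Big(\frac{s\,\nu\cdot y}{\jb y^2}+\frac K{1+(\nu\cdot y)^2}\Big)
  \geq\lambda\big(K\jb y^{-2}-1\big).
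\]
Since $\widehat{P_{A,B}f}=(i\tau-\xi\cdot\nabla_\eta+Aq+B)\hat f$, an integration by parts
gives
\begin{align*}
  \operatorname{Re}\big(\widehat{P_{A,B}f},M\hat f\big)
  &=\int\Big(Aq+B+\tfrac12\,\xi\cdot\nabla_\eta\log M\Big)M\abs{\hat f}^2\,d\eta\\
  &\geq\theta\int\lambda\jb y^{2s}M\abs{\hat f}^2\,d\eta
  \;\geq\;\theta e^{-\pi K}\norm{M\hat f}^2 .
\end{align*}
Thus $\Vert M\hat f\Vert\lesssim\Vert P_{A,B}f\Vert$. The lemma follows, because
$\lambda+Aq\lesssim M+B$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop}}\label{s2}

Fix a real function $\chi\in C_0^\infty((-1,1)^2)$ with
$\sum_{j\in\mathbb Z^2}\chi(\cdot-j)^2=1$. For $0<\delta\leq1$ and
$j=(j_1,j_2)\in\mathbb Z^2$, set
\[
  \chi_j(v)=\chi\Big(\frac{\log a(v)}\delta-j_1,\ \frac{\log b(v)}\delta-j_2\Big),
  \qquad A_j=e^{\delta j_1},\qquad B_j=e^{\delta j_2},
\]
and discard the indices for which $\chi_j\equiv0$. Then $\sum_j\chi_j^2=1$, the family is
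locally finite, and each point lies in at most four of the supports. By \eqref{log} and the
chain rule,
\begin{equation}\label{chi}
  \abs{\partial^\alpha\chi_j}\leq C_{\alpha,\delta}\jb v^{s-1}\qquad(\alpha\neq0),
\end{equation}
uniformly in $j$. In particular $\chi_jf\in\Sch$. On the support of $\chi_j$ the ratios
$A_j/a$ and $B_j/b$ lie in $[e^{-\delta},e^\delta]$, so that there
\begin{equation}\label{frozen}
  A_j\approx a,\qquad B_j\approx b,\qquad
  \abs{A_j-a}\leq2\delta a,\qquad\abs{B_j-b}\leq2\delta b.
\end{equation}
Since $a\leq C^2b$ by \eqref{A1}, we also have $A_j\leq e^2C^2B_j$.

We apply Lemma \ref{const} to $\chi_jf$, using the identity
\[
  P_{A_j,B_j}(\chi_jf)=\chi_j\tP f+(A_j-a)\chi_j\,q(D)f+(B_j-b)\chi_jf+E_j,
\]
where $E_j=[q(D),A_j\chi_j]f$. In view of \eqref{frozen} and of
$A_j\chi_j\,q(D)f=A_jq(D)(\chi_jf)-E_j$, this gives
\begin{multline*}
  \abs\xi^\sigma\norm{\chi_ja^{1-\sigma}f}+\norm{\chi_ja\,q(D)f}+\norm{\chi_jbf}\\
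  \lesssim\norm{\chi_j\tP f}
  +\delta\Big(\norm{\chi_ja\,q(D)f}+\norm{\chi_jbf}\Big)+\norm{E_j},
\end{multline*}
with a constant independent of $j$ and $\delta$. We fix $\delta$, once and for all, so
small that the middle term is absorbed by the left side. Squaring and summing over $j$, we
obtain
\begin{equation}\label{summed}
  \cN(f)\lesssim\norm{\tP f}+\norm{[q(D),c]f},\qquad c=(A_j\chi_j)_j .
\end{equation}

By \eqref{chi}, \eqref{frozen} and the bounded overlap, the $\ell^2$-valued function $c$
satisfies the hypothesis of Lemma \ref{comm} with the weight $w=\jb v^{s-1}a$. We have
$w\leq a$. Moreover $w/b\to0$ at infinity, so $w\leq\eps^2b+C_\eps$ for every
$\eps\in(0,1]$. Lemma \ref{comm} with the first weight in \eqref{flat} therefore yields
\[
  \norm{[q(D),c]f}=\norm{[q(D)+\eps^{-2},c]f}
  \lesssim\eps\norm{w\,q(D)f}+\eps^{-1}\norm{wf}
  \leq\eps\,\cN(f)+\eps^{-1}C_\eps\norm f .
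\]
Inserting this in \eqref{summed} and taking $\eps$ small proves Proposition \ref{prop}.
\qed

\subsection{Proof of Theorem \ref{main}}\label{s3}

We first bound the four terms of the theorem in $L^2(\R^n_v)$. Let $w$ denote either
$\jb v^\gamma$ or $a$. In both cases $w$ is a weight and $w\lesssim a$. We claim that for
$g\in\Sch$,
\begin{equation}\label{four}
\begin{split}
  \abs\tau^\sigma\norm{\jb v^{-\sigma}w^{1-\sigma}g}+\abs\xi^\sigma\norm{w^{1-\sigma}g}
  +\norm{w\jb D^{2s}g}&+\norm{\jb v^{2s+\gamma}g}\\
  &\lesssim\cN(g)+\norm{\tP g}.
\end{split}
\end{equation}
It suffices to take $w=a$. The second and fourth terms are $\lesssim\cN(g)$ by
\eqref{A1}. For the third, Corollary \ref{swap} and \eqref{q} give
\[
  \norm{a\jb D^{2s}g}\approx\norm{\jb D^{2s}(ag)}\approx\norm{(1+q(D))(ag)}
  \approx\norm{a(1+q(D))g}\lesssim\cN(g).
\]
For the first, put $h=\tau+v\cdot\xi$. From
$\abs\tau^\sigma\leq\abs h^\sigma+\jb v^\sigma\abs\xi^\sigma$ and Young's inequality we get
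\[
  \abs\tau^\sigma\jb v^{-\sigma}a^{1-\sigma}\leq a+\abs h+\abs\xi^\sigma a^{1-\sigma},
\]
while $\Vert hg\Vert\leq\Vert\tP g\Vert+\cN(g)$ by the definition of $\tP$. This proves
\eqref{four}.

Now let $m\in\R$ and $f\in\Sch(\R^{2n+1})$, and let $u=u(\tau,\xi,\cdot)\in\Sch$ be the
Fourier transform of $f$ in $(t,x)$. For $0<\eps\leq1$ set
\[
  p(\eta)=\big(\eps^{-2}+\tau^2+\abs\xi^2+\abs\eta^2\big)^{m/2},\qquad g=p(D)u .
\]
By \eqref{flat}, the weight $p$ is $\eps$-flat uniformly in $(\tau,\xi)$. We have
\[
  p(D)\tP u-\tP g=(\xi\cdot\nabla p)(D)u+[p(D),a]\,q(D)u+[p(D),b]u .
\]
Here $\abs{\xi\cdot\nabla p}\leq\abs m\,p$. By Lemma \ref{comm}, with $a$ and $b$ serving
as their own weights, the last two terms have norms $\lesssim\eps\Vert a\,q(D)g\Vert$ and
$\lesssim\eps\Vert bg\Vert$. Proposition \ref{prop} then gives
\[
  \cN(g)+\norm{\tP g}\lesssim\norm{\tP g}+\norm g
  \lesssim\norm{p(D)\tP u}+\norm{p(D)u}+\eps\,\cN(g).
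\]
We fix $\eps$, independently of $(\tau,\xi)$, so that the last term is absorbed. Combining
the result with \eqref{four} and moving $p(D)$ across the weights by Corollary \ref{swap},
we arrive at
\begin{multline*}
  \norm{p(D)\jb v^{-\sigma}w^{1-\sigma}\abs\tau^\sigma u}
  +\norm{p(D)w^{1-\sigma}\abs\xi^\sigma u}
  +\norm{p(D)w\jb D^{2s}u}+\norm{p(D)\jb v^{2s+\gamma}u}\\
  \lesssim\norm{p(D)\tP u}+\norm{p(D)u}.
\end{multline*}
Since $\eps$ is fixed, $p\approx(1+\tau^2+\abs\xi^2+\abs\eta^2)^{m/2}$. Squaring and
integrating in $(\tau,\xi)$ thus turns each term into the corresponding $H^m$ norm. For
$w=\jb v^\gamma$ we have $w^{1-\sigma}=\jb v^{\frac\gamma{1+2s}}$ and
$\jb v^{-\sigma}w^{1-\sigma}=\jb v^{\frac{\gamma-2s}{1+2s}}$, and we obtain Theorem
\ref{main}. The choice $w=a$ gives Remark \ref{strong}. \qed

\end{document}
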